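\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title{A sharp converse of the Carlson-type density theorem for the Beurling $\zeta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under Axiom A with exponent $\theta$, the zeros of a Beurling zeta function obey a Carlson-type estimate $N(\si,T)\ll T^{c(1-\si)/(1-\theta)}\log^{O(1)}T$. We ask which sets obeying such an estimate consist of zeros, and find that the value $c=2$ of the Density Hypothesis is the exact threshold.

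Take any set with separated ordinates which does not approach the one-line too fast. If $c<1$, all its points are zeros of one Beurling zeta function. If $1\le c<2$, this holds outside an exceptional set which obeys the same estimate with $2c-2+\ve$ in place of $c$. The constant $2c-2$ is best possible, and for $c>2$ a positive proportion of exceptions can be unavoidable. For random sets no exceptions are needed if $c<2$, while they are needed if $c>2$.

The systems are discrete, and $\theta\in(0,1)$ is arbitrary.
\end{abstract}

\section{Introduction}

\subsection{Generalized primes and Axiom A}

A Beurling system \cite{Beur} is given by real numbers $1<p_1\le p_2\le\dots$ tending to infinity, called its primes. Its integers $n$ are the finite formal products of the primes, including $1$. We write $\N(x)$ for the number of those not exceeding $x$. Following Knopfmacher \cite{Knopf}, we say that the system satisfies \emph{Axiom A} with exponent $\theta$ if, for some $\kappa>0$,
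\begin{equation}\label{A}
\R(x):=\N(x)-\kappa x=O(x^\theta).
\end{equation}
The zeta function $\zeta(s)=\sum_n n^{-s}=\prod_p(1-p^{-s})^{-1}$ then continues to $\Re s>\theta$, its only singularity being a simple pole at $1$. For the general theory see \cite{DZ}.

Throughout, $\theta\in(0,1)$ is fixed, $s=\si+it$, and $N(\si,T)$ counts the zeros $\beta+i\gamma$ with $\beta\ge\si$ and $|\gamma|\le T$.

\subsection{Density estimates and prescribed zeros}

Révész \cite{Rev-C} and, independently, Broucke and Debruyne \cite{BD} found that Axiom A alone implies a density theorem of Carlson's type. The constant in the exponent was $12$ in \cite{Rev-C}. The best estimate at present is due to Broucke \cite{Br-D}.

\begin{thmA}
Under Axiom A we have $N(\si,T)\ll T^{\frac{4(1-\si)}{3-2\si-\theta}}\log^9T$, uniformly for $\si\ge(1+\theta)/2$.
\end{thmA}

In this setting the Density Hypothesis corresponds to the exponent
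\[
\Delta=\Delta(\si):=\frac{2(1-\si)}{1-\theta}.
\]

Much less is known about the zeros which can actually occur. Finite sets of zeros were prescribed by Révész \cite{Rev-O} and by Broucke, Debruyne and Révész \cite{BDR}. For $\theta>1/2$, the example of Diamond, Montgomery and Vorhauer \cite{DMV} has $T^{\Delta/2-\ve}$ zeros for a sequence of heights $T$; see the discussion in \cite{BD,Br-D}. Broucke \cite{Br-Z} placed infinitely many zeros on a given contour. In these infinite configurations the ordinates are chosen to suit the construction. All these examples rest on the random discretization of \cite{DMV,Zhang,BV}, which does not reach $\theta<1/2$. The examples below $1/2$ in \cite{BDR} assume the Riemann Hypothesis.

For Helson zeta functions, very general sets of zeros were prescribed by Seip \cite{Seip} and by Bochkov and Romanov \cite{BR}. There no condition like \eqref{A} has to be met.

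\subsection{The converse of the density theorem}

We call a set $Z$ of points $\rho=\beta+i\gamma$ \emph{admissible} if $\beta\in[1/2,1)$, $\beta>\theta$ and $\gamma\ge1$ for all its points, any two points have ordinates at least $1$ apart, and
\begin{equation}\label{adm}
(1-\beta)\frac{\log\gamma}{\log\log\gamma}\to\infty\qquad(\rho\in Z,\ \gamma\to\infty).
\end{equation}
Let $N_Z(\si,T)$ count its points with $\beta\ge\si$ and $\gamma\le T$. The \emph{Carlson constant} $c(Z)$ is the infimum of those $c>0$ for which
\begin{equation}\label{carl}
N_Z(\si,T)\ll T^{c\frac{1-\si}{1-\theta}}\qquad\text{uniformly for }\si\le1,\ T\ge1.
\end{equation}
Given a Beurling system, put $Z^*:=\{\rho\in Z:\zeta(\rho)\ne0\}$.

\begin{theorem}\label{th:main}
Let $0<\theta<1$ and let $Z$ be admissible.
\begin{enumerate}
\item[(i)] If $c(Z)<1$, there is a Beurling system satisfying \eqref{A} whose zeta function vanishes on all of $Z$.
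\item[(ii)] If $1\le c(Z)<2$, then for every $\ve>0$ there is a Beurling system satisfying \eqref{A} for which
\[
c(Z^*)\le 2c(Z)-2+\ve .
\]
\end{enumerate}
\end{theorem}

Observe that $2c-2<c$ precisely when $c<2$. Thus, below the Density Hypothesis, zeros can be put at arbitrary points, apart from a set of smaller order. No part of this can be improved.

\begin{theorem}\label{th:sharp}
Let $(1+\theta)/2<\si<1$ and $1<c<(1-\theta)/(1-\si)$. There is an admissible set $Z$ on the line $\Re s=\si$, with $c(Z)=c$, such that every Beurling system satisfying \eqref{A} has
\[
c(Z^*)\ge\min(2c-2,\,c).
\]
If $c>2$, then moreover $\limsup_{T\to\infty}N_{Z^*}(\si,T)/N_Z(\si,T)>0$.
\end{theorem}

The set in Theorem \ref{th:sharp} has much additive structure. For a typical set, no exceptions are needed all the way up to the Density Hypothesis.

\begin{theorem}\label{th:random}
Let $(1+\theta)/2<\si<1$ and $0<a<1$. Select the points $\si+im$, $m=1,2,\dots$, independently with probabilities $m^{a-1}$. If $a<\Delta$, then almost surely some Beurling zeta function subject to \eqref{A} vanishes at all selected points. If $a>\Delta$, then almost surely none does.
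\end{theorem}

The existence statements will be deduced from a single result. Put
\[
w_\rho:=\gamma^{-\frac{1-\beta}{1-\theta}}\in(0,1].
\]

\begin{theorem}\label{th:general}
Let $Z$ be admissible, and select its points independently with probabilities $\alpha_\rho\in[0,1]$. Suppose that for some $\eta\in(0,1)$ the numbers $v_\rho:=w_\rho^{1-\eta}$ satisfy
\begin{equation}\label{hyp}
\sum_{\rho\in Z}\min\Big(v_\rho,\ \frac{\alpha_\rho}{1-\alpha_\rho}\,v_\rho^2\Big)<\infty,
\end{equation}
the minimum being $v_\rho$ when $\alpha_\rho=1$. Then almost surely there is a Beurling system satisfying \eqref{A} whose zeta function vanishes at all selected points.
\end{theorem}

\subsection{The method}

As in \cite{DMV}, the primes are random, and a zero at height $\gamma$ is created by an oscillation of their density which starts near $\gamma^{1/(1-\theta)}$. Independent primes would leave an error of about $\sqrt x$ in $\N(x)$. We therefore let the density depend on the primes already drawn, so that later primes compensate for the irregularities of the composite integers. This is akin to the greedy constructions tried in the Polymath project on the Erd\H{o}s discrepancy problem. Here the compensating density has the closed form \eqref{rule} below.

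The estimates use a martingale indexed by the largest prime factor, a device familiar for random multiplicative functions; see, e.g., \cite{Harper}. The points which we give up serve to make the oscillations cancel one another. This is what doubles the constant from $1$ to $2$.

\section{Lemmata on random primes and on interpolation}

\subsection{Random primes with a steered density}

All measures live on $[1,\infty)$, and $*$ is multiplicative convolution. We write $\delta_y$ for the unit mass at $y$, and $\widehat\mu(s):=\int x^{-s}d\mu(x)$. A function $f$ is identified with $f(x)\,dx$, so that $(f*\mu)(x)=\int f(x/y)y^{-1}d\mu(y)$. Recall that
\begin{equation}\label{li}
\exp^*\Big(\frac{1-1/x}{\log x}\,dx\Big)=\delta_1+dx .
\end{equation}
For a random variable, $\|\cdot\|_r$ denotes the $L^r$ norm.

Let $X_0$ be large, and take a Poisson process of unit intensity on the strip $[X_0,\infty)\times[0,1]$. By a \emph{rule} we mean a measurable random function $\ell$, vanishing below $X_0$, with two properties. First,
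\begin{equation}\label{range}
\frac1{2\log x}\le\ell(x)\le\frac3{2\log x}\qquad(x\ge X_0).
\end{equation}
Second, $\ell(x)$ is determined by the Poisson points with abscissa at most $x-1$, together with auxiliary random variables independent of the process. \emph{Implied constants will depend neither on the rule nor on $X_0$}, until $X_0$ is fixed in Section \ref{sec:idle}.

Define $\lambda$ recursively by $\lambda=0$ on $[1,X_0)$ and
\[
\sum_{j\ge1}\frac1jx^{1/j-1}\lambda(x^{1/j})=\ell(x).
\]
Equivalently, $\ell=\int e_y\lambda(y)\,dy$, where $e_y:=\sum_{j\ge1}\delta_{y^j}$. We have $0\le\lambda(x)\le2/\log x$. Indeed, by induction the terms with $j\ge2$ are nonnegative and add up to at most $2x^{-1/2}\le1/(2\log x)$.

Our primes are the abscissae of the Poisson points lying under the graph of $\lambda$. Let $\pi$ and $\N$ be the counting functions of the resulting primes and integers, and put
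\begin{equation}\label{M}
\M:=d\N*\exp^*(-\ell).
\end{equation}
This is $\delta_1$ plus a measure on $[X_0,\infty)$. Let $\M_Y$ be formed in the same way from the primes $p\le Y$ and the restriction of $\lambda$ to $[1,Y]$. It agrees with $\M$ on $[1,Y]$, and for $\si>0$
\begin{equation}\label{MY}
\widehat{\M_Y}(s)=\prod_{p\le Y}(1-p^{-s})^{-1}\exp\Big(-\int_{X_0}^Y\frac{\lambda(y)\,dy}{y^s-1}\Big).
\end{equation}

The abscissae of the points under the graph of $2/\log x$ form a Poisson process containing our primes. Let $\N^+$ count the integers which it generates. By \eqref{li} and \eqref{range}, the total variations of $\M_Y$, of $\M$ and of their convolution inverses are all majorized by
\[
W:=d\N^+*(\delta_1+dx)^{*2}=d\N^+*\big(\delta_1+(2+\log x)\,dx\big).
\]

\subsection{The number of integers in unit intervals}

\begin{lemma}\label{l:mass}
Put $W^*(X):=\sup_{1\le x\le X}W([x,x+1])$. For fixed $r\ge1$ and $\ve>0$,
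\[
\|W^*(X)\|_r\ll X^\ve,\qquad \E\int_{[1,X]}\frac{dW(x)}x\ll\log^4(3X).
\]
\end{lemma}

\begin{proof}
In this proof, primes and integers are those of $\N^+$. Write $V(x):=\sum_{n\le2x}1/n$. For each fixed positive integer $k$,
\begin{equation}\label{V}
\E\,V(x)^k\le\E\prod_{p\le2x}\Big(1-\frac1p\Big)^{-k}
=\exp\int_{X_0\le y\le 2x}\Big(\Big(1-\frac1y\Big)^{-k}-1\Big)\frac{2\,dy}{\log y}\ll\log^{2k}(3x).
\end{equation}
The case $k=1$ gives the second assertion.

Let $r$ be an integer and $x\ge2$. We count the $r$-tuples $(n_1,\dots,n_r)$ of integers in $[x,x+1]$. Form the matrix of exponents, with a row for each $n_i$ and a column for each prime, and let $k\ge1$ be its rank. After permuting the rows, some primes $p_1,\dots,p_k$ give a nonsingular minor $E=(E_{ij})$ in the first $k$ rows. Write
\[
n_i=m_i\prod_{j\le k}p_j^{E_{ij}}\qquad(i\le k),
\]
with $m_i$ free of $p_1,\dots,p_k$. The other rows are linear combinations of the first $k$, with coefficients determined by the columns of $p_1,\dots,p_k$. Hence the tuple is determined by the $p_j$, the $m_i$, and the entries of these $k$ columns. There are $O(\log^{r^2}(3x))$ choices for the entries.

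Fix such a choice. By Mecke's formula \cite[Ch.~4]{LP}, in computing the expectation we may replace the sum over $p_1,\dots,p_k$ by an integral against $\prod_j2\,dp_j/\log p_j$. For given $m_i$, the vector $(\log p_j)$ is confined to a set of volume at most $x^{-k}/|\det E|\le x^{-k}$. On this set $\prod_jp_j\le\prod_i(2x/m_i)$, because no column of $E$ vanishes. So the integral is at most $2^k/(m_1\cdots m_k)$, and the expected number of tuples belonging to our choice is at most $2^k\E\,V(x)^k$.

Finally, $W([x,x+1])\le d\N^+([x,x+1])+O(V(x)\log 3x)$. Thus each moment of $W([x,x+1])$ is bounded by a power of $\log3x$; the range $1\le x<2$ is trivial. Summing over integer $x\le X+1$ gives $\|W^*(X)\|_r\ll X^{2/r}$. This suffices, since $r$ may be enlarged.
\end{proof}

\subsection{Cancellation in $\M$ and in its inverse}

We use Kunita's inequality \cite[Theorem 4.4.23]{App}. In our setting it states that, for predictable $\Phi$ and $r\ge2$,
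\begin{equation}\label{kunita}
\E\Big|\int_{X_0}^Y\Phi\,(d\pi-\lambda\,dy)\Big|^r\le C_r\,\E\Big[\Big(\int_{X_0}^Y|\Phi|^2\lambda\,dy\Big)^{r/2}+\int_{X_0}^Y|\Phi|^r\lambda\,dy\Big].
\end{equation}

\begin{lemma}\label{l:short}
Fix $r\ge4$ and $\ve>0$, and let $X_0\ge X_0(r)$. Let $\psi$ be a nonrandom Borel function with $|\psi|\le1$, supported in an interval $I\subset(0,X]$ of length $H\ge1$. Then
\[
\Big\|\int\psi\,d\M\Big\|_r\ll H^{1/2}X^\ve .
\]
\end{lemma}

\begin{proof}
We may assume $X\ge X_0$. Fix $X$, and let $B(Y)$ be the supremum of $H^{-1}\|\int\psi\,d\M_y\|_r^2$ over all $y\le Y$ and all $\psi$, $I$ as in the statement. The function $B$ is nondecreasing, and it is finite by Lemma \ref{l:mass}.

At a prime $y$ the measure $\M_y$ jumps by $\M_{y-}*e_y$, while between primes its derivative in $y$ is $-\lambda(y)\M_y*e_y$. Therefore
\[
\int\psi\,d\M_Y=\psi(1)+\int_{X_0}^Y\Phi\,(d\pi-\lambda\,dy),\qquad
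\Phi(y):=\sum_{j\ge1}\int\psi(y^jz)\,d\M_{y-}(z).
\]
Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ collects the terms with $y^j\le H$. Both parts are predictable.

By the definition of $B$,
\[
\|\Phi_1(y)\|_r\le\sum_{j\ge1}\sqrt{B(y)H/y^j}\le2\sqrt{B(y)H/y}.
\]
Hence \eqref{kunita} and Minkowski's inequality give
\[
\Big\|\int_{X_0}^Y\Phi_1\,(d\pi-\lambda\,dy)\Big\|_r^2\ll_r H\int_{X_0}^Y\frac{B(y)\,dy}{y\log y}+HX_0^{-1/2}B(Y).
\]

Next, $|\Phi_2(y)|\le\sum_jW(y^{-j}I)$, the sum being over $H<y^j\le X$. These intervals are shorter than $1$, so $|\Phi_2|\le W^*(X)\log X$. Also,
\[
\int|\Phi_2|\lambda\,dy\le\int W(z^{-1}I)\ell(z)\,dz\le H\int_{[1,X]}\frac{dW(x)}x\ll HW^*(X)\log X .
\]
By \eqref{kunita} and Lemma \ref{l:mass}, the contribution of $\Phi_2$ has norm $O(H^{1/2}X^{\ve/2})$.

For $X_0\ge X_0(r)$ the term $X_0^{-1/2}B(Y)$ can be absorbed, and we are left with
\[
B(Y)\le O(X^\ve)+C\int_{X_0}^Y\frac{B(y)\,dy}{y\log y}\qquad(Y\le X),
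\]
where $C$ depends only on $r$. Gronwall's lemma yields $B(X)\ll X^\ve\log^CX$.
\end{proof}

\begin{lemma}\label{l:good}
Put $m(x):=\M^{-1}([1,x])$, and let $\xi>0$. With probability at least $1-\xi$ we have, for all $x\ge1$,
\begin{equation}\label{good}
W([x,x+1])\ll_\xi x^{\theta/50},\qquad\int_{[1,x]}\frac{dW(y)}y\ll_\xi\log^5(3x),\qquad m(x)\ll_\xi x^{6/7}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from Lemma \ref{l:mass} and Markov's inequality, applied at $X=2^j$ and at $X=\exp(2^j)$, respectively.

Let $\si=3/4$. The process
\[
\prod_{p\le Y}|1-p^{-s}|^2\exp\Big(-\int_{X_0}^Y\big(|1-y^{-s}|^2-1\big)\lambda(y)\,dy\Big)
\]
is a nonnegative local martingale, so its mean is at most $1$. Since
\[
|1-y^{-s}|^2-1+2\Re\frac1{y^s-1}\ll y^{-3/2},
\]
formula \eqref{MY} gives $\E|\widehat{\M_Y}(s)|^{-2}\ll1$, uniformly in $t$ and $Y$. By Plancherel's theorem,
\[
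\E\int_1^Ym(y)^2y^{-5/2}dy\le\frac1{2\pi}\int_{-\infty}^\infty\E|\widehat{\M_Y}(s)|^{-2}\frac{dt}{|s|^2}\ll1 .
\]
Thus $\int_1^\infty m(y)^2y^{-5/2}dy\ll_\xi1$ outside an event of probability $\xi/3$. Every interval $[x,x+x^{5/6}]$ then contains a point $y$ with $m(y)\ll x^{5/6}$. The first bound in \eqref{good} gives $m(x)-m(y)\ll x^{5/6+1/50}$, and the third bound follows.
\end{proof}

\subsection{An interpolation lemma}

The following is a standard construction with functions of sine type; cf.\ \cite{Levin}.

\begin{lemma}\label{l:interp}
Let $Z$ be admissible. For every $\rho\in Z$ there is a smooth function $\phi_\rho$, supported in $[1,9]$, such that $\phi_\rho,\phi_\rho'\ll1$ uniformly in $\rho$ and
\[
\int\phi_\rho(u)e^{-(\rho'-\rho)u}du=\begin{cases}1&\text{if }\rho'=\rho,\\0&\text{if }\rho'\in(Z\cup\overline Z)\setminus\{\rho\}.\end{cases}
\]
\end{lemma}

\begin{proof}
For $\rho'\ne\rho$, the integers $j=\lfloor\Im(\rho'-\rho)\rfloor$ are distinct and nonzero. Put $z_j:=\rho'-\rho$ for these $j$, and $z_j:=ij$ for the other nonzero integers. Then $|z_j-ij|\le2$ and $|z_j|\ge|j|/2$. The function
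\[
Q(z):=\frac{\sinh\pi z}{\pi z}\prod_{j\ne0}\frac{1-z/z_j}{1-z/(ij)}
=\frac{\sinh\pi z}{\pi z}\prod_{j\ne0}\Big(1+\frac{z(z_j-ij)}{z_j(ij-z)}\Big)
\]
is entire, vanishes at every $z_j$, and has $Q(0)=1$. If $z$ is at distance at least $1/4$ from $i\mathbb Z$, then $\sum_{j\ne0}|z|/(|j||ij-z|)\ll\log(2+|z|)$. Together with the maximum principle this gives $Q(z)\ll(2+|z|)^Ce^{\pi|\Re z|}$ everywhere, with absolute constants.

Multiply $Q$ by the Laplace transform of a fixed smooth function with integral $1$ and support in $[9/2,11/2]$. By the Paley--Wiener theorem, the product is the Laplace transform of a function $\phi_\rho$ with the required properties.
\end{proof}

\section{Proof of Theorems \ref{th:general} and \ref{th:main}}

Fix $\xi>0$ and $r:=100/(\theta\eta)$. Implied constants may now depend on $\theta$, $\eta$, $\xi$, $Z$ and $(\alpha_\rho)$.

\subsection{The choice of the rule}

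We shall subtract from $\M$ a smooth function $q=q_1+q_2$. The first part smooths out the integers, and the second creates the zeros.

Put $\tau:=\theta/2$ and $J:=\lceil8/\theta\rceil$. Choose a real smooth function $\omega$, supported in $[1,2]$, with $\int\omega=1$ and $\int u^j\omega(u)\,du=0$ for $1\le j<J$. Set
\[
\omega_y(x):=y^{-\tau}\omega\Big(\frac{x-y}{y^\tau}\Big),\qquad
q_1(x):=\int_{[X_0,\infty)}\omega_y(x)\,d\M(y),\qquad \HH:=\M-\delta_1-q_1 .
\]
By Taylor's formula, for $0<\si\le2$,
\begin{equation}\label{h}
h_s(y):=y^{-s}-\widehat{\omega_y}(s)\ll y^{-\si}\min\Big(1,\big((1+|s|)y^{\tau-1}\big)^J\Big).
\end{equation}

We attach a number $\epsilon_\rho$ to each $\rho\in Z$. If the minimum in \eqref{hyp} equals $v_\rho$, put $\epsilon_\rho:=1$. Otherwise put
\[
\epsilon_\rho:=\begin{cases}1&\text{if $\rho$ is selected},\\-\alpha_\rho/(1-\alpha_\rho)&\text{if it is not}.\end{cases}
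\]
In the latter case $\epsilon_\rho$ has mean $0$ and variance $\alpha_\rho/(1-\alpha_\rho)$. In both cases $|\epsilon_\rho|v_\rho\le1$, and $\epsilon_\rho=1$ at every selected point. By \eqref{hyp} and Bernstein's inequality there is a constant $c_0>0$ such that, for any finite family of fixed complex numbers $b_\rho$ with $|b_\rho|\le v_\rho$,
\begin{equation}\label{bern}
\mathbb P\Big(\Big|\sum_\rho\epsilon_\rho b_\rho\Big|>L\Big)\ll e^{-c_0L}\qquad(L>0).
\end{equation}
The Poisson process is taken independent of the selection.

Let $X_k:=e^kX_0$, and let $k(\rho)$ be the least $k\ge0$ with $X_k\ge\gamma^{1/(1-\theta)}$. Put
\[
z_\rho:=1+\int_{[X_0,X_{k(\rho)}]}h_\rho\,d\M,\qquad
a_{\rho,k}:=\begin{cases}0&\text{if }k<k(\rho),\\ \epsilon_\rho z_\rho&\text{if }k=k(\rho),\\ \int_{(X_{k-1},X_k]}h_\rho\,d\M&\text{if }k>k(\rho),\end{cases}
\]
and
\[
d_k(x):=2\Re\sum_{\rho\in Z}a_{\rho,k}\,x^{\rho-1}\phi_\rho\Big(\log\frac x{X_k}\Big),\qquad q_2:=\sum_{k\ge0}d_k .
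\]
The sum defining $d_k$ has at most $X_k$ nonzero terms. The function $d_k$ is supported in $[eX_k,e^9X_k]$, and by Lemma \ref{l:interp}
\begin{equation}\label{dk}
\widehat{d_k}(\rho)=a_{\rho,k}\qquad(\rho\in Z).
\end{equation}

With $q:=q_1+q_2$, define
\begin{equation}\label{rule}
f:=q*\M^{-1},\qquad g:=-\sum_{j\ge1}\frac{f^{*j}}j .
\end{equation}
These functions vanish below $X_0$, so the series is locally finite, and $\exp^*(g)=\delta_1-f$. For $x\ge X_0$, let $\ell(x)$ be the number in the range \eqref{range} nearest to $1/\log x+g(x)$.

This definition is not circular. The values of $q$, $f$ and $g$ on $[1,x]$ involve only the $\epsilon_\rho$ and the restriction of $\M$ to $[1,x-1]$. So $\ell$ and the primes are determined successively on unit intervals, and $\ell$ is a rule. In particular, Lemmas \ref{l:mass}--\ref{l:good} apply. From now on we work on the event \eqref{good}. We shall discard three further events, each of probability at most $\xi$.

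\subsection{Estimation of the smoothing term $q_1$}

As a function of $y$, the kernel $\omega_y(x)$ is $O(x^{-\tau})$ and is supported in $[x-2x^\tau,x]$. So Lemma \ref{l:short} gives $\|q_1(x)\|_r\ll x^{-\theta/4+\theta/50}$. By Markov's inequality, outside an event of probability $\xi$ we have $q_1(x)\ll x^{-\theta/5}$ at all natural numbers $x$. Further, \eqref{good} gives
\[
q_1'(x)\ll x^{-2\tau}W([x-2x^\tau,x])\ll x^{-\tau+\theta/50}.
\]
Consequently, for all $x\ge1$,
\begin{equation}\label{q1}
|q_1(x)|+|q_1'(x)|\ll x^{-\theta/5}.
\end{equation}

The measure $\HH$ is the integral of $\delta_y-\omega_y$ against $d\M(y)$ over $[X_0,\infty)$. The mass which $\delta_y-\omega_y$ gives to $[1,x]$ is bounded, and it vanishes unless $y\le x\le y+2y^\tau$. Hence
\begin{equation}\label{H}
\HH([1,x])\ll x^{\tau+\theta/50}\le x^\theta,\qquad\widehat\HH(s)=\int_{[X_0,\infty)}h_s\,d\M .
\end{equation}
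By \eqref{h}, the last integral is holomorphic for $\si>0$.

\subsection{Estimation of the zero creating term $q_2$}

Write $X=X_k$, and first consider the points with $k(\rho)=k$. For $1\le j\le k$, let $I_j$ be the part of the integral defining $z_\rho$ over $(X_{j-1},X_j]$. By \eqref{good} and \eqref{h},
\[
I_j\ll X_j^{1-\beta}\log^5X .
\]
Lemma \ref{l:short} gives $\|I_j\|_r\ll X_j^{1/2-\beta}X^{\eta/8}$. There are at most $X^2$ pairs $(\rho,j)$ for each $k$, and $r\eta/8\ge3$. So, outside an event of probability $\xi$, we have for all $k$, $\rho$ and $j$
\[
I_j\ll X_j^{1/2-\beta}X^{\eta/4}.
\]
Taking the geometric mean of the two bounds with weights $2\beta-1$ and $2-2\beta$ removes $X_j$. Summing over $j$, we obtain $z_\rho\ll X^{\eta(1-\beta)/2}\log^6X$.

Now $X^{\beta-1}\le w_\rho$. Also, since $\gamma\le X$, condition \eqref{adm} gives $X^{\beta-1}\ll_A\log^{-A}X$ for every fixed $A$. Therefore
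\begin{equation}\label{z}
|z_\rho|X^{\beta-1}\ll v_\rho X^{-\eta(1-\beta)/2}\log^6X\ll v_\rho\log^{-9}X .
\end{equation}

The restriction of $\M$ to $[1,X]$ involves only those $\epsilon_\rho$ with $k(\rho)<k$. Hence the $\epsilon_\rho$ with $k(\rho)=k$ are independent of the corresponding $z_\rho$. We may thus apply \eqref{bern} conditionally on any values of the $z_\rho$ satisfying \eqref{z}. We have
\[
x^{\rho-1}\phi_\rho\Big(\log\frac xX\Big)\ll X^{\beta-1},\qquad
\int_1^xy^{\rho-1}\phi_\rho\Big(\log\frac yX\Big)dy\ll\frac{X^\beta}\gamma,
\]
the second bound by partial integration. If $k\ge1$, then $\gamma\gg X^{1-\theta}$, and so $X^\beta/\gamma\ll X^\theta X^{\beta-1}$.

Apply \eqref{bern} to the two resulting sums over $\rho$, with $L$ a large multiple of $\log X$, at the $O(X^2)$ points of a grid of mesh $X^{-2}$ in $\log(x/X)\in[1,9]$. When normalized as in \eqref{bern}, both sums have derivative $O(X^2)$ with respect to $\log x$. So the bounds extend from the grid to all $x$. The total probability of failure is $O(\sum_kX_k^{-1})$, which is below $\xi$ for large $X_0$.

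The points with $k(\rho)<k$ are negligible. For them $\gamma y^{\tau-1}\le y^{-\theta/2}$ when $y>X_{k-1}$, so that $h_\rho(y)\ll y^{-4}$ and $a_{\rho,k}\ll X^{-2}$. Altogether,
\begin{equation}\label{q2}
d_k(x)\ll\log^{-8}X_k,\qquad d_k'(x)\ll X_k,\qquad\int_1^xd_k(y)\,dy\ll X_k^\theta,
\end{equation}
the first two bounds for all $k\ge0$, and the third for $k\ge1$.

\subsection{The truncation in the rule never acts}\label{sec:idle}

By \eqref{q1} and \eqref{q2} we have $q(x)\ll\log^{-8}(3x)$ and $q'(x)\ll x$. We split
\[
f(x)=\int_{[1,x]}q\Big(\frac xy\Big)\frac{dm(y)}y
\]
at $Y:=x^{19/20}$. By the second bound in \eqref{good}, the part $y\le Y$ is $O(\log^{-8}x\cdot\log^5x)$. For $y>Y$, the derivative of $q(x/y)/y$ in $y$ is $O(x^{1/10}y^{-2})$. Partial integration and the third bound in \eqref{good} show that this part is $O(x^{1/10}Y^{-1/7})=O(x^{-1/28})$.

Thus $f(x)\ll\log^{-3}x$, with a constant independent of $X_0$. As $f$ vanishes below $X_0$, we can now fix $X_0$ so large that
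\begin{equation}\label{f}
|f(x)|\log x\le\frac14\quad(x\ge1),\qquad\int_1^\infty|f(x)|\frac{dx}x\le\frac12 .
\end{equation}
Multiplication by $\log x$ is a derivation for $*$. Hence $g\log=-\sum_{j\ge0}(f\log)*f^{*j}$, and \eqref{f} gives $|g(x)|\log x\le1/2$. It follows that
\begin{equation}\label{ell}
\ell(x)=\frac1{\log x}+g(x)\qquad\text{for all }x\ge X_0.
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{th:general}}

Define
\[
b(x):=\frac{\mathbf 1_{[X_0,\infty)}(x)-1+1/x}{\log x},\qquad G:=\M-q=\delta_1+\HH-q_2 .
\]
Then $\M*\exp^*(g)=\M*(\delta_1-f)=G$. So \eqref{li}, \eqref{M} and \eqref{ell} give
\begin{equation}\label{final}
d\N=\M*\exp^*(\ell)=(\delta_1+dx)*G*\exp^*(b).
\end{equation}

By \eqref{H} and \eqref{q2} we have $G([1,x])\ll x^\theta$. Therefore the distribution function of $(\delta_1+dx)*G$ is
\[
x\int_{[1,x]}\frac{dG(y)}y=\widehat G(1)x+O(x^\theta).
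\]
Since $\int|b(x)|x^{-\theta}dx<\infty$, the function $x^{-\theta}$ is also integrable against the total variation of $\exp^*(b)$. Thus \eqref{final} yields \eqref{A} with $\kappa=\widehat G(1)\exp\widehat b(1)$.

For real $s>1$ we have $\widehat G(s)\widehat{\M^{-1}}(s)=1-\widehat f(s)\ge1/2$. The second factor on the left stays bounded as $s\to1$, because $m(x)\ll x^{6/7}$. Hence $\kappa\ne0$, that is, $\kappa>0$.

By \eqref{q2}, the series $\sum_k\widehat{d_k}(s)$ converges locally uniformly for $\si>\theta$. In this half-plane
\[
\zeta(s)=\frac s{s-1}\,e^{\widehat b(s)}\Big(1+\widehat\HH(s)-\sum_{k\ge0}\widehat{d_k}(s)\Big).
\]
If $\rho$ is selected, then $\epsilon_\rho=1$, and \eqref{dk} and \eqref{H} give
\[
\sum_k\widehat{d_k}(\rho)=\sum_ka_{\rho,k}=1+\widehat\HH(\rho).
\]
So $\zeta(\rho)=0$.

The construction succeeds with probability at least $1-4\xi$. By Fubini's theorem, a suitable system exists for a set of selections of at least this probability. As $\xi$ was arbitrary, Theorem \ref{th:general} follows. \qed

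\subsection{Deduction of Theorem \ref{th:main}}

For any admissible $Z$,
\begin{equation}\label{conv}
c(Z)=\inf\Big\{c>0:\sum_{\rho\in Z}w_\rho^c<\infty\Big\}.
\end{equation}
Indeed, convergence implies \eqref{carl}, because each point counted by $N_Z(\si,T)$ has $w_\rho\ge T^{-(1-\si)/(1-\theta)}$. Conversely, assume \eqref{carl}. The points with $T/2<\gamma\le T$ and $\si\le\beta<\si+1/\log T$ contribute $O(1)$ to $\sum w_\rho^c$. So a dyadic range of ordinates contributes $O(\log T)$. By \eqref{adm} we have $w_\rho^\ve\ll\log^{-3}(2\gamma)$, and hence $\sum w_\rho^{c+\ve}$ converges.

For part (i), apply Theorem \ref{th:general} with $\alpha_\rho=1$ and $\eta<1-c(Z)$.

For part (ii), choose $c\in(c(Z),2)$ and $\alpha_\rho:=1-w_\rho^{2-c}$. The terms of \eqref{hyp} are at most $w_\rho^{c-2\eta}$, so Theorem \ref{th:general} applies for small $\eta$. Moreover,
\[
\E\sum_{\rho\text{ not selected}}w_\rho^{2c-2}=\sum_{\rho\in Z}w_\rho^c<\infty .
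\]
So for almost every selection we obtain a system with $c(Z^*)\le2c-2$. It remains to take $c\le c(Z)+\ve/2$. \qed

\section{Proof of Theorems \ref{th:sharp} and \ref{th:random}}

\subsection{Two consequences of Axiom A}

Consider any system satisfying \eqref{A}, and fix $\si\in((1+\theta)/2,1)$, so that $\Delta<1$. Implied constants may now depend on the system and on $\si$. Let $T\ge2$ and $X:=T^{1/(1-\theta)}$. Then $TX^\theta=X$ and $X^{1-\si}=T^{\Delta/2}$. For $\theta<\Re s<1$ we have the usual formula
\begin{equation}\label{afe}
\zeta(s)=\sum_{n\le X}n^{-s}-\kappa\int_0^Xx^{-s}dx-\R(X)X^{-s}+s\int_X^\infty\R(x)x^{-s-1}dx .
\end{equation}

\begin{lemma}\label{l:trig}
Let $P(u)=\sum_{|m|\le T}b_me^{-imu}$ be a trigonometric polynomial, and put $S(P):=\sum_mb_m\zeta(\si+im)$. Then
\[
S(P)=\sum_{n\le X}\frac{P(\log n)}{n^\si}+O\Big(T^{\Delta/2}\int_0^{2\pi}|P(u)|\,du\Big).
\]
In particular, $S(P)\ll T^{\Delta/2}\max|P|$. If $P\ge0$ and $b_0=1$, then $\Re S(P)\ge P(0)-O(T^{\Delta/2})$.
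\end{lemma}

\begin{proof}
The last three terms of \eqref{afe} contribute
\[
-\kappa\int_0^X\frac{P(\log x)}{x^\si}dx-\frac{\R(X)P(\log X)}{X^\si}+\int_X^\infty\frac{\R(x)\,(\si P-P')(\log x)}{x^{\si+1}}dx .
\]
Both $\max|P|$ and, by Bernstein's inequality for derivatives, $\int_0^{2\pi}|P'|$ are $O(T\int_0^{2\pi}|P|)$. Splitting the integrals into periods of $\log x$ gives the stated error term. The last two assertions follow from $\sum_{n\le X}n^{-\si}\ll X^{1-\si}$ and from keeping only the term $n=1$, respectively.
\end{proof}

\begin{lemma}\label{l:mean}
If $m$ runs through $U\ge1$ consecutive rational integers in $[-T,T]$, then
\[
\sum_m|\zeta(\si+im)|^2\ll_\ve U+T^{\Delta+\ve}.
\]
\end{lemma}

\begin{proof}
We use subharmonicity on discs of a small fixed radius. It then suffices to show that $\int_I|\zeta(\si+it)|^2dt\ll U+X^{2-2\si}$, locally uniformly in $\si$, for intervals $I\subset[-2T,2T]$ of length $U+1$.

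Majorizing the indicator of $I$ by a Fejér kernel, we see that the first term of \eqref{afe} contributes
\[
\ll U\sum_{\substack{n,n'\le X\\|\log(n/n')|\le1/U}}(nn')^{-\si}\ll U\sum_{n\le X}n^{-2\si}\Big(\frac nU+n^\theta\Big)\ll X^{2-2\si}+U,
\]
since $2\si-\theta>1$. The second term is $O(X^{1-\si}/|1-s|)$, and the third is bounded. By Plancherel's theorem, the fourth contributes $O(T^2X^{2\theta-2\si})=O(X^{2-2\si})$.
\end{proof}

\subsection{A set which forces many exceptions}

We prove Theorem \ref{th:sharp}. The positivity argument is that of the theory of van der Corput sets \cite{KM}. For progressions of zeros of the Riemann zeta function, compare \cite{vF}.

Put $a:=c\Delta/2$, so that $\Delta/2<a<1$. For large natural numbers $K$, let
\[
Q:=2^{K^2},\qquad U:=\lceil Q^a\rceil,\qquad T:=KQ,\qquad B_K:=\{jQ+l:\ 1\le j<K,\ |l|<U\}.
\]
Let $Z$ consist of the points $\si+im$ with $m$ in one of the sets $B_K$. It is admissible. As $U=T^{a+o(1)}$ and $K=T^{o(1)}$, we have $c(Z)=c$. Also $N_Z(\si,T)\asymp KU$.

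Apply Lemma \ref{l:trig} to the product of Fejér kernels
\[
P(u):=\sum_{|j|<K}\sum_{|l|<U}\Big(1-\frac{|j|}K\Big)\Big(1-\frac{|l|}U\Big)e^{-i(jQ+l)u}\ge0 .
\]
Here $P(0)=KU$, and the constant coefficient is $1$ because $2U<Q$. So $\Re S(P)\ge KU-o(U)$. By Lemma \ref{l:mean}, used with $U$ in place of $T$, the terms with $j=0$ contribute $O(U)$. Since $\zeta(\bar s)=\overline{\zeta(s)}$, for large $K$ we get
\[
\sum_{m\in B_K}|\zeta(\si+im)|\gg KU .
\]
Let $E_K$ be the number of nonzero terms in this sum. Cauchy's inequality, with Lemma \ref{l:mean} applied for each $j$, yields $(KU)^2\ll E_K\cdot K(U+T^{\Delta+\ve})$. Therefore
\[
N_{Z^*}(\si,T)\ge E_K\gg KU\min\big(1,\,UT^{-\Delta-\ve}\big).
\]
The right-hand side is at least $T^{\min(a,2a-\Delta)-2\ve}$ for large $K$, whence $c(Z^*)\ge\min(c,2c-2)$. If $c>2$, then $a>\Delta$, and we obtain $E_K\gg KU$. \qed

\subsection{Random sets}

We prove Theorem \ref{th:random}. If $a<\Delta$, apply Theorem \ref{th:general} to $Z=\{\si+im:m\ge1\}$. The terms of \eqref{hyp} are $O(m^{a-1-(1-\eta)\Delta})$, so the series converges for small $\eta$.

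If $a>\Delta$, we use duality, as in Halász' method. Let $\chi_m$ be the indicator of the event that $\si+im$ is selected. For natural numbers $T$, put
\[
F(u):=\sum_{|m|<T}\Big(1-\frac{|m|}T\Big)e^{-imu},\qquad
P(u):=\sum_{0<|m|<T}\Big(1-\frac{|m|}T\Big)\big(1-\chi_{|m|}|m|^{1-a}\big)e^{-imu}.
\]
When the terms $\pm m$ are paired, $P(u)$ is a sum of independent centred variables of size $O(T^{1-a})$, with total variance $O(T^{2-a})$. Bernstein's inequality on a grid and the Borel--Cantelli lemma show that almost surely $\max|P|\ll T^{1-a/2}\log T$. This event does not refer to any Beurling system.

Suppose that on this event some $\zeta$ subject to \eqref{A} vanishes at all selected points. Then $S(F)=\zeta(\si)+S(P)$, and Lemma \ref{l:trig} gives
\[
T\ll T^{\Delta/2}\,T^{1-a/2}\log T .
\]
As $a>\Delta$, this fails for large $T$. \qed

\section{Concluding remarks}

\subsection{Some consequences}

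By Theorem \ref{th:random}, for every $\theta\in(0,1)$, $\si\in((1+\theta)/2,1)$ and $\ve>0$ some system satisfying \eqref{A} has $N(\si,T)\gg T^{\Delta-\ve}$ for all large $T$. This exponent is twice that of \cite{DMV}. For the Riemann zeta function, estimates stronger than the Density Hypothesis are known near the one-line, for instance Huxley's \cite{Hux} for $\si>5/6$. No such estimate follows from the Euler product and Axiom A, however small $\theta>0$ may be. By Theorem \ref{th:main}(i), applied to a very sparse set, the same is true of the Vinogradov--Korobov zero-free region.

Now let $\theta<1/2$ and $Z=\{1/2+im:m\ge1\}$, so that $c(Z)=2(1-\theta)$. Theorem \ref{th:main} gives a system satisfying \eqref{A} for which $\zeta(1/2+im)=0$ for all but $O(T^{(1-2\theta)/(1-\theta)+\ve})$ of the numbers $m\le T$. In contrast, Li and Radziwi{\l}{\l} \cite{LR} proved that the Riemann zeta function is nonzero at no less than a third of the points of any such progression.

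\subsection{Some further questions}

Our theorems determine up to which density \emph{every} admissible set can essentially be made to consist of zeros. They neither prove nor disprove the Density Hypothesis for Beurling systems, since special configurations may be denser. Our zeta functions will in general also have zeros outside $Z$.

We have not treated multiple zeros, dense clusters, or the boundary case $a=\Delta$ of Theorem \ref{th:random}. Condition \eqref{adm} excludes points with $1-\beta\ll\log\log\gamma/\log\gamma$. There the logarithmic losses in \eqref{z} and in the use of \eqref{bern} are no longer negligible, and it would be interesting to know whether the threshold $2$ persists.

\end{document}
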